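\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Pic{\operatorname{Pic}}
\def\Gr{\operatorname{Gr}}
\def\ord{\operatorname{ord}}
\def\Res{\operatorname{Res}}
\def\Gab{G^r_d(X,(P,a_{\bullet}),(Q,b_{\bullet}))}
\def\Gcirc{G^{r,\circ}_d(X,(P,a_{\bullet}),(Q,b_{\bullet}))}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cuspidal curves and the Gieseker-Petri theorem]{Cuspidal curves and the Gieseker-Petri theorem with imposed ramification}
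\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan, Osserman and Pflueger on the singularities of spaces of linear series with prescribed ramification on a general twice-marked curve in characteristic $0$. The Gieseker-Petri theorem is a special case. In place of a chain of elliptic curves, we use one irreducible rational curve with $g$ cusps. A counterexample would yield a nonzero section of a line bundle of degree $-2$ on its normalization. The main calculation is a comparison of three Taylor coefficients at a cusp.
\end{abstract}

\subjclass[2020]{14H51, 14M15}
\maketitle

\section{Introduction}

On a general curve $X$ of genus $g$, the space $G^r_d(X)$ of linear series $(\sL,V)$ of degree $d$ and projective dimension $r$ has dimension $g-(r+1)(r+g-d)$ whenever it is nonempty \cite{g-h}, and by the Gieseker-Petri theorem it is smooth \cite{gi}. Now mark distinct points $P,Q\in X$, and fix sequences $0\le a_0<\dots<a_r\le d$ and $0\le b_0<\dots<b_r\le d$. Write $V(-mP)$ for the space of sections in $V$ vanishing to order at least $m$ at $P$. The inequalities
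\begin{equation}\label{eq:van}
\dim V(-a_jP)\ge r+1-j,\qquad \dim V(-b_jQ)\ge r+1-j\qquad(0\le j\le r)
\end{equation}
say that the maps $V\to\sL|_{a_jP}$ and $V\to\sL|_{b_jQ}$ have rank at most $j$. The corresponding minors cut out a closed subscheme $\Gab$ of $G^r_d(X)$. Set
\begin{align*}
\rho&=g-(r+1)(r+g-d)-\sum_j(a_j-j)-\sum_j(b_j-j),\\
\widehat\rho&=g-\sum_j\max\{0,\ a_j+b_{r-j}-(d-g)\}.
\end{align*}
The following background is due to Osserman \cite{os1,os2}.

\begin{thm}\label{thm:bg}
For a general twice-marked curve $(X,P,Q)$ of genus $g$, the space $\Gab$ is nonempty exactly when $\widehat\rho\ge0$, and it then has pure dimension $\rho$. It is connected if $\widehat\rho\ge1$.
\end{thm}

These spaces can be singular, as Schubert varieties show in genus $0$. Chan, Osserman and Pflueger determined the singular locus in every genus, in the following terms.

\begin{defn}
The open subset $\Gcirc$ of the space above consists of the series for which the first inequality in \eqref{eq:van} is an equality whenever $j>0$ and $a_j>a_{j-1}+1$, and the second is an equality whenever $j>0$ and $b_j>b_{j-1}+1$.
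\end{defn}

Our purpose is to give a simpler proof of their result \cite[Theorem 1.4]{c-o-p}.

\begin{thm}\label{thm:main}
Let $(X,P,Q)$ be a general twice-marked curve of genus $g$ in characteristic $0$. Then $\Gcirc$ is exactly the smooth locus of $\Gab$. Moreover, the latter space is normal, its singular locus has codimension at least $3$, and it is irreducible if $\widehat\rho\ge1$.
\end{thm}

The case $a_\bullet=b_\bullet=(0,\dots,r)$ is the Gieseker-Petri theorem, which we do not assume. That case has further proofs by degeneration to reducible curves \cite{e-h2,we}, by tropical methods \cite{j-p}, and by K3 surfaces \cite{la,pa}. With two marked points, the proof in \cite{c-o-p} studies spaces of limit linear series. Later, Pflueger \cite{pf} and Teixidor i Bigas \cite{te} proved the injectivity of two-pointed Petri maps. All three two-pointed arguments degenerate to a chain of elliptic curves. They require an analysis in genus $1$, a regular model with rational components inserted after base change, and a comparison of vanishing orders across the nodes.

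We need none of these steps, because we specialize to an irreducible curve. The obstruction to smoothness is a tensor $\sum s_i\otimes t_i$ with $\sum s_it_i=0$ and with controlled poles at $P$ and $Q$, which we call a \emph{Petri relation} (Definition \ref{def:rel}). To specialize it to an irreducible curve, one clears denominators and reduces. The proof thus rests on the following statement.

\begin{thm}\label{thm:cusp}
Let $X_0$ be the curve obtained from $\PP^1$, in characteristic $0$, by making ordinary cusps at points $c_1,\dots,c_g$ that are algebraically independent over $\QQ$. Then every Petri relation on $(X_0,0,\infty)$ is zero.
\end{thm}

Viewed as a function of two points, a nonzero relation vanishes to some order $n\ge1$ along the diagonal. Its leading term there is an $(n+1)$-fold differential on $\PP^1$, with poles of order at most $n$ at $0$ and $\infty$. One expects double poles at the $c_j$, but three Taylor coefficients show that there is no pole if $n\ge2$, and at most a simple pole if $n=1$. Differentiating with respect to $c_j$ rules out the simple pole. We are left with a nonzero section of a line bundle of degree $-2(n+1)+2n=-2$.

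To our knowledge this calculation is new, but its setting comes from earlier work. Eisenbud and Harris \cite{e-h1} used cuspidal rational curves to prove the dimension theorem. The leading term is the value of a higher Petri map $\mu_n$ of the kind studied by Arbarello and Cornalba \cite{a-c}, who showed that $\mu_1$ vanishes by varying the curve. Clemens \cite{cl} approaches all the $\mu_n$ through Kuranishi theory, and variation within a special family is also a step in \cite{la,pa}. On a smooth curve, Petri relations form the kernel of Pflueger's coupled Petri map, so Proposition \ref{prop:general} reproves a case of \cite[Theorem 1.4]{pf}. Finally, Proposition \ref{prop:local} is a direct form of the versality method of Chan and Pflueger \cite{c-p}, which builds on \cite{k-w-y}. That versality should imply Theorem \ref{thm:main} was anticipated in \cite[\S1.4]{pf}.

We prove Theorem \ref{thm:cusp} in \S\ref{sec:cusp} and Theorem \ref{thm:main} in \S\ref{sec:general}. Besides the basic theory of curves and the construction of $G^r_d$, we use the irreducibility of $\cM_{g,2}$, the smoothability of cuspidal curves, and the dimension and normality of Schubert varieties. Theorem \ref{thm:bg} enters only to pass from normality to irreducibility, a step we take from \cite{c-o-p}.

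\section{Petri relations on cuspidal curves}\label{sec:cusp}

The conclusions of Theorem \ref{thm:main} may be checked over an algebraic closure, so we work throughout over an algebraically closed field $k$ of characteristic $0$.

\begin{sit}\label{sit:tensor}
Let $X$ be an integral projective curve whose singularities, if any, are ordinary cusps, with dualizing sheaf $\omega_X$ and smooth locus $U$. Fix distinct points $P,Q\in U$, and put $U^*=U\smallsetminus\{P,Q\}$. Let $\sL$ be a line bundle on $U$, and let
$$\xi=\sum_i s_i\otimes t_i\in\Gamma(U^*,\sL)\otimes_k\Gamma(U^*,\omega_X\otimes\sL^{-1}).$$
Let $A$ and $B$ be the smallest subspaces with $\xi\in A\otimes B$. We always take $s_i\in A$ and $t_i\in B$.
\end{sit}

Given a local coordinate $z$ at a point of the normalization of $X$, and a nonzero rational section $e$ of $\sL$, we write
$$f_i=s_i/e,\qquad h_i\,dz=e\,t_i,\qquad F(x,y)=\sum_i f_i(x)h_i(y).$$
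Here the rational functions $f_i,h_i$ are expanded as Laurent series in $z$. Thus $F$ lies in $k[[x,y]][x^{-1},y^{-1}]$, and it is nonzero if $\xi$ is.

\begin{defn}\label{def:rel}
The tensor $\xi$ is a \textbf{Petri relation} on $(X,P,Q)$ if:
\begin{enumerate}
\item[(R1)] $\sum_i s_it_i=0$;
\item[(R2)] at $P$ and at $Q$, the series $F$ has no monomial of negative total degree;
\item[(R3)] for all $s\in A$ and $t\in B$, the product $st$ extends over the cusps as a section of $\omega_X$.
\end{enumerate}
\end{defn}

Condition (R3) is vacuous for smooth $X$. Note that we never extend $\sL$ over the cusps. The next proposition shows in particular that (R2) does not depend on $z$ or $e$.

\begin{prop}\label{prop:basis}
Condition {\rm(R2)} holds if and only if $\xi$ can be written so that every $s_it_i$ is regular at both $P$ and $Q$.
\end{prop}

\begin{proof}
Sufficiency is clear. Conversely, two complete flags in a vector space have a common adapted basis. So we may take the $s_i$ to be a basis of $A$ with distinct orders at $P$ and distinct orders at $Q$. At either point, the lowest monomials of the products $f_i(x)h_i(y)$ then have distinct exponents of $x$, so those of least total degree do not cancel. That least degree is $\min_i\ord(s_it_i)$, which is therefore nonnegative.
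\end{proof}

Now let $\xi$ be a nonzero Petri relation, written as in Proposition \ref{prop:basis}. Factor $F=(x-y)^nF_1$ with $F_1(z,z)\ne0$. By (R1) we have $n\ge1$. Differentiating in $x$ and restricting to the diagonal, we see that $\sum_i f_i^{(m)}h_i=0$ for $m<n$, and that
$$\sigma:=\frac1{n!}\sum_i f_i^{(n)}h_i\,(dz)^{n+1}=F_1(z,z)\,(dz)^{n+1}$$
is nonzero. Because the lower sums vanish, the product and chain rules show that $n$ and $\sigma$ are independent of $e$ and $z$. Thus $\sigma$ is a nonzero rational $(n+1)$-fold differential on the normalization of $X$.

\begin{prop}\label{prop:poles}
\mbox{}
\begin{enumerate}
\item The differential $\sigma$ is regular on $U^*$, and has poles of order at most $n$ at $P$ and $Q$.
\item At the point above a cusp, $\sigma$ is regular if $n\ge2$, and has at most a simple pole if $n=1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take $e$ to be a local generator of $\sL$. At a point of $U^*$ all the $f_i$ and $h_i$ are regular. At $P$ and $Q$ we have $\ord(f_i^{(n)}h_i)\ge\ord(f_ih_i)-n\ge-n$.

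For (2), recall that the completed local ring of the cusp is $S=k+z^2k[[z]]$, and that $\omega_X$ is generated there by $z^{-2}dz$. Take $e$ to be an element of $A$ of least order at the point, so that every $f_i$ is in $k[[z]]$. By (R3), all the $h_i$ and $f_ih_j$ lie in $z^{-2}S$. If some $h_j$ has a pole, then $z^2h_j$ is a unit of $S$, and so every $f_i$ lies in $S$. Therefore
\begin{equation}\label{eq:cases}
\text{either }\ f_i,\,h_i\in k[[z]]\text{ for all }i,\qquad\text{or }\ f_i,\,z^2h_i\in S\text{ for all }i.
\end{equation}
In the first case $\sigma$ is regular. In the second case
$$y^2F(x,y)=(x-y)^n(\gamma+\alpha x+\beta y+\text{higher terms})$$
is a power series in which neither variable ever appears with exponent $1$. The coefficients of $xy^{n-1}$, $xy^n$ and $x^ny$ give
$$n\gamma=0,\qquad \alpha=n\beta,\qquad \beta=n\alpha.$$
Hence $\gamma=0$, and if $n\ge2$ then also $\alpha=\beta=0$. This proves (2), since
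$$\sigma=z^{-2}\bigl(\gamma+(\alpha+\beta)z+\cdots\bigr)(dz)^{n+1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Let $w$ be the coordinate on $\PP^1$, with $P=0$ and $Q=\infty$, and suppose that $\xi$ is a nonzero Petri relation. It suffices to show that $\sigma$ is regular at every $c_j$. Indeed, $\sigma$ is then a nonzero section of
$$\omega_{\PP^1}^{\otimes(n+1)}(nP+nQ)\cong\sO_{\PP^1}(-2),$$
which is absurd. By Proposition \ref{prop:poles} we may assume that $n=1$, and we need only show that $\sum_i f_i'h_i\,dz$ has no residue at $c_j$.

By algebraic independence, $k$ has a derivation $\delta$ with $\delta(c_j)=1$ and $\delta(c_l)=0$ for $l\ne j$. Extend it to $k(w)$ by $\delta(w)=0$, and consider the rational differential
$$\eta=\sum_i\delta(s_i/e)\,e\,t_i.$$
Replacing $e$ by $e/u$ adds $(\delta(u)/u)\sum_i s_it_i=0$, so $\eta$ is independent of $e$.

We compute the residues of $\eta$, using the coordinate $z=w-c$ at a finite point $c$, and $z=1/w$ at $\infty$. In each case $\delta(z)$ is a constant. For $f=\sum\lambda_mz^m$, put $f^\delta=\sum\delta(\lambda_m)z^m$. Then $\delta(f)=f^\delta+\delta(z)f'$, because both sides are derivations $k(z)\to k((z))$ that agree on $k$ and on $z$. Hence
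\begin{equation}\label{eq:eta}
\eta=\sum_i f_i^\delta h_i\,dz+\delta(z)\sum_i f_i'h_i\,dz.
\end{equation}

The first sum never has a residue. At a point of $U$ it is regular, since $\ord f_i^\delta\ge\ord f_i$ and each $s_it_i$ is regular. Above a cusp we choose $e$ so that \eqref{eq:cases} holds. Then each $f_i^\delta h_i$ lies in $k[[z]]$ or in $z^{-2}S$, so it has no term in $z^{-1}$.

The second term of \eqref{eq:eta} is regular at points of $U^*$. It is zero at $P$, at $Q$, and at $c_l$ for $l\ne j$, because $\delta(z)=0$ for those points. At $c_j$ we have $\delta(z)=-1$. The residue theorem for $\eta$ therefore gives $\Res_{c_j}\sum_i f_i'h_i\,dz=0$, as required.
\end{proof}

\section{Linear series on general curves}\label{sec:general}

Fix $g,r,d$, and write $Z=(d+1)(P+Q)$. We first pass from $X_0$ to a general curve.

\begin{prop}\label{prop:general}
A general twice-marked curve $(X,P,Q)$ of genus $g$ has the following property: for every $(\sL,V)\in G^r_d(X)$, the only Petri relation in $V\otimes\Gamma(X,\omega_X\otimes\sL^{-1}(Z))$ is zero.
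\end{prop}

\begin{proof}
The property is open in families of smooth twice-marked curves. Indeed, since $\deg\sL(-Z)<0$, these tensor products form a vector bundle on the relative $G^r_d$, which is proper over the base, and (R1) and (R2) are linear equations on this bundle. As $\cM_{g,2}$ is irreducible, it suffices to find one curve with the property over some extension of $k$. In particular, we may enlarge $k$ so that the curve $X_0$ of Theorem \ref{thm:cusp} is defined over it.

A reduced projective curve with planar singularities is smoothable \cite[\S29]{ha}. So there is a flat projective family $\cX$ over $R=k[[\tau]]$ with special fiber $X_0$ and smooth generic fiber. By Hensel's lemma, $0$ and $\infty$ extend to sections $P$ and $Q$. Suppose that the geometric generic fiber carries a nonzero Petri relation $\xi\in A\otimes B$. After replacing $\tau$ by a root of itself, which does not change the special fiber, we may assume that $\sL$ and $\xi$ are defined over $k((\tau))$.

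Let $\cU\subseteq\cX$ be the complement of the cusps of $X_0$, and let $\cU^*=\cU\smallsetminus(P\cup Q)$. Since $\cU$ is smooth over $R$, the bundle $\sL$ extends to $\cU$. Let $A_R\subseteq A$ and $B_R\subseteq B$ consist of the sections that are regular on $\cU^*$. These are the unit balls for the norms given by order of vanishing along $X_0$, so they are $R$-lattices. A section that restricts to zero on $X_0$ is divisible by $\tau$, so restriction to $X_0$ is injective on $A_R/\tau A_R$ and on $B_R/\tau B_R$. Multiply $\xi$ by a power of $\tau$ so that it lies in $A_R\otimes_RB_R$ but not in $\tau(A_R\otimes_RB_R)$. Its restriction $\xi_0$ to $X_0$ is then nonzero.

Conditions (R1) and (R2) pass to $\xi_0$ by reduction modulo $\tau$; for (R2), take $z$ to be a local equation of $P$ or $Q$ in $\cU$, and $e$ a local generator of $\sL$. The surface $\cX$ is Gorenstein with isolated singularities, hence normal. So for $s\in A_R$ and $t\in B_R$, the section $st$ of the line bundle $\omega_{\cX/R}$ extends over the cusps, which have codimension $2$. This gives (R3) for $\xi_0$, contradicting Theorem \ref{thm:cusp}.
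\end{proof}

Next we compare $\Gab$ with a product of two Schubert varieties.

\begin{notn}
Let $E=k^{d+1}$, with a complete flag $E^\bullet$ indexed by codimension, and let $\Gr=\Gr(r+1,E)$. The Schubert variety $\Sigma_a\subseteq\Gr$ is defined by the conditions that $\Lambda\to E/E^{a_j}$ have rank at most $j$, for $0\le j\le r$. Let $\Sigma_a^\circ$ be the open subset where the rank equals $j$ whenever $j>0$ and $a_j>a_{j-1}+1$.
\end{notn}

\begin{prop}\label{prop:local}
Suppose that $(X,P,Q)$ has the property in Proposition \ref{prop:general}. Then there are smooth morphisms
$$G^r_d(X)\xleftarrow{\ \pi\ }Y\xrightarrow{\ \phi\ }\Gr\times\Gr,$$
with $\pi$ surjective, such that as schemes
\begin{align*}
\pi^{-1}\bigl(\Gab\bigr)&=\phi^{-1}(\Sigma_a\times\Sigma_b),\\
\pi^{-1}\bigl(\Gcirc\bigr)&=\phi^{-1}(\Sigma_a^\circ\times\Sigma_b^\circ).
\end{align*}
\end{prop}

\begin{proof}
Fix a Poincar\'e bundle, and an effective divisor $D$ of degree greater than $2g-2$ that avoids $P$ and $Q$. Let $M$ parametrize the following data:
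\begin{itemize}
\item a point $\sL\in\Pic^d(X)$ and independent sections $s_0,\dots,s_r$ of $\sL(D)$;
\item a basis of the vector space $\sL(D)|_D$;
\item linear isomorphisms $\iota_P\colon\sL|_{(d+1)P}\to E$ and $\iota_Q\colon\sL|_{(d+1)Q}\to E$ taking the filtrations by vanishing order to $E^\bullet$.
\end{itemize}
Since $H^1(\sL(D))=0$, the space $M$ is open in a vector bundle over $\Pic^d(X)$, so it is smooth. Restricting the $s_i$ to $D+Z$ defines a morphism
$$\Phi=(\Phi_D,\Phi_P,\Phi_Q)\colon M\to(k^{\deg D})^{r+1}\times E^{r+1}\times E^{r+1}.$$
Put $Y=\Phi_D^{-1}(0)$. Recall that $G^r_d(X)$ is the subscheme of the Grassmann bundle of subspaces $V\subseteq\Gamma(\sL(D))$ on which $V\to\sL(D)|_D$ vanishes \cite[IV.3]{acgh}. So taking the span of the $s_i$ gives a smooth surjection $\pi\colon Y\to G^r_d(X)$.

We claim that $\Phi$ is smooth at each point of $Y$. Granting this, the map $(\Phi_P,\Phi_Q)\colon Y\to E^{r+1}\times E^{r+1}$ is smooth by base change. A nonzero section of $\sL$ vanishes to order at most $d$ at any point, so both tuples are independent. Taking their spans gives the smooth morphism $\phi$. The two equalities hold because the two sides are defined by the same rank conditions.

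To prove the claim, fix a point of $Y$. Its bases identify the target of $\Phi$ with $W^{r+1}$, where $W=\Gamma(\sL(D)/\sL(-Z))$. Let $\ell$ be a linear form on $W^{r+1}$ that kills the image of $d\Phi$. We show that $\ell=0$ by varying the data in three ways.

First vary the sections. This shows that $\ell$ kills the image of $\Gamma(\sL(D))^{r+1}$. The cokernel of $\Gamma(\sL(D))\to W$ is $H^1(\sL(-Z))$, so by Serre duality there are $t_i\in\Gamma(\omega_X\otimes\sL^{-1}(Z))$ with
$$\ell(v_0,\dots,v_r)=\sum_{p\in\operatorname{Supp}(D+Z)}\Res_p\sum_i v_it_i.$$
Put $\xi=\sum_i s_i\otimes t_i$.

Next vary $\iota_P$. Choose a coordinate $z$ and a generator $e$ of $\sL$ at $P$. For $0\le m\le m'\le d$, let $u$ be the endomorphism of $\sL|_{(d+1)P}$ sending $z^me$ to $z^{m'}e$ and the other monomials to $0$. Deforming $\iota_P$ to $\iota_P\circ(1+\epsilon u)$ gives $\ell(us_0,\dots,us_r)=0$. This number is the coefficient of $x^my^{-m'-1}$ in the series $F$ of $\xi$. Every monomial of negative total degree that could occur in $F$ has this form. The same argument applies at $Q$, so $\xi$ satisfies (R2).

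Finally vary $\sL$. Let $T$ be a point outside $D+Z$, with local coordinate $z$, and let $T_\epsilon$ be its first-order deformation $z=\epsilon$. The bundle $\sL(T_\epsilon-T)$ is the constant deformation of $\sL$ away from $T$, so we may keep the bases fixed. Near $T$, its sections are $z/(z-\epsilon)=1+\epsilon/z$ times regular ones. Since $H^1(\sL(D))=0$, each $s_i$ lifts to a section $s_i+\epsilon\dot s_i$ of $\sL(D+T_\epsilon-T)$. Here $\dot s_i\in\Gamma(\sL(D+T))$, and $\dot s_i-s_i/z$ is regular at $T$. By the residue theorem,
$$0=\ell(\dot s_0,\dots,\dot s_r)=-\Res_T\Bigl(z^{-1}\sum_i s_it_i\Bigr).$$
So $\sum_i s_it_i$ vanishes at every such $T$, which gives (R1).

Thus $\xi$ is a Petri relation, and is zero by hypothesis. As the $s_i$ are independent, all the $t_i$ vanish, and $\ell=0$.
\end{proof}

The scheme $\Sigma_a$ is a normal variety of codimension $\sum_j(a_j-j)$ in $\Gr$; see \cite{ho}. Its singular locus is also classical \cite[Theorem 9.3.1]{b-l}. We include the usual argument, a version of which appears in \cite{c-o-p}.

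\begin{prop}\label{prop:schubert}
The smooth locus of $\Sigma_a$ is $\Sigma_a^\circ$, and its complement has codimension at least $3$ in $\Sigma_a$.
\end{prop}

\begin{proof}
Given $\Lambda\in\Sigma_a$, call $j$ \emph{tight} if $\Lambda\to E/E^{a_j}$ has rank exactly $j$. The index $0$ is always tight. If $j$ is not tight, the minors of size $j+1$ vanish to second order at $\Lambda$. If $j$ is tight, their differentials cut out the maps in $T_\Lambda\Gr=\Hom(\Lambda,E/\Lambda)$ that send $\Lambda\cap E^{a_j}$, of dimension $r+1-j$, into $(E^{a_j}+\Lambda)/\Lambda$, of codimension $a_j-j$. These subspaces are nested as $j$ varies. So $T_\Lambda\Sigma_a$ has codimension $\sum_i(a_{j(i)}-j(i))$, where $j(i)$ is the largest tight index not exceeding $i$. The sequence $a_j-j$ is nondecreasing, so this sum equals $\sum_i(a_i-i)$ exactly when every index at which the sequence jumps is tight. That is the condition $\Lambda\in\Sigma_a^\circ$.

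If such an index $j$ is not tight, then $\Lambda$ lies in $\Sigma_{a'}$ for some $a'_\bullet\ge a_\bullet$ with $a'_{j-1}\ge a_j\ge a_{j-1}+2$, and hence $a'_j\ge a_j+1$. This has codimension at least $3$ in $\Sigma_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variety $\Sigma_a\times\Sigma_b$ is normal. By Proposition \ref{prop:schubert}, its smooth locus is $\Sigma_a^\circ\times\Sigma_b^\circ$, whose complement has codimension at least $3$. Smoothness at a point, normality, and lower bounds on codimension pull back along smooth morphisms and descend along smooth surjections. So Propositions \ref{prop:general} and \ref{prop:local} give every assertion except irreducibility. If $\widehat\rho\ge1$, the space is nonempty and connected by Theorem \ref{thm:bg}. Being normal, it is irreducible.
\end{proof}

\begin{rem}
Characteristic $0$ is essential to our method: we divide by $n!$ and $n^2-1$, and we extend derivations from $\QQ(c_1,\dots,c_g)$ to $k$. The degeneration in \cite{pf} has the advantage of working in every characteristic. The number of marked points enters in the final degree count, where a third point would replace $-2$ by $n-2$.
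\end{rem}

\begin{ex}
Some generality of the cusps is needed when $n=1$. Take $g=2$, with cusps at $w=\pm1$. The function $f=w+w^{-1}$ is regular at both cusps, and $\theta=w\,dw/(w^2-1)^2$ and $f\theta$ are global sections of the dualizing sheaf. So $f\otimes\theta-1\otimes f\theta$ is a nonzero Petri relation, reflecting the fact that $0$ and $\infty$ are conjugate under the hyperelliptic involution. It has $n=1$ and
$$\sigma=df\cdot\theta=\frac{(dw)^2}{w(w^2-1)},$$
with exactly the four simple poles that Proposition \ref{prop:poles} allows.
\end{ex}

\end{document}
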